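\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\MTT}{\mathrm{MTT}}
\newcommand{\PMTT}{\mathrm{PMTT}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\nTred}{\nleq_{\mathrm{T}}}

\title{The computable content of Milliken's tree theorem: a short proof}
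\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milliken's tree theorem extends Ramsey's theorem from finite sets of integers to finite strong subtrees. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey classified its strength according to the height of the subtrees being colored. It is computably true for height~1, admits cone avoidance for height~2, and is equivalent to $\ACA_0$ from height~3 on.

We give a short proof of this classification, for arbitrary finite products of trees, together with their results on strong cone avoidance and on solutions with two colors. One finite combinatorial lemma and one notion of forcing serve for all heights. The same proof gives the optimal bound $\Delta^0_{n+1}$ for height $n$, and shows that Milliken's theorem and Ramsey's theorem have the same thresholds for cone avoidance.
\end{abstract}

\maketitle

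\section{Introduction}

This paper belongs to computable combinatorics, which asks how hard it is to find the objects that partition theorems provide. For Ramsey's theorem the answers are well understood. Our aim is to transfer them to Milliken's tree theorem~\cite{Mil} with as little machinery as possible.

\subsection{Milliken's tree theorem and its computable content}

Let $\PMTT^n$ be the product version of Milliken's theorem for colorings of strong subtrees of height $n$, and $\MTT^n$ its restriction to a single tree. The case $\PMTT^1$ is the Halpern--L\"auchli theorem~\cite{HL}. In $\PMTT^n_{<\infty,\ell}$, a solution may use up to $\ell$ colors. Precise definitions are in Section~\ref{sec:def}. The principal results of the monograph~\cite{ACDMP} are as follows.

\begin{theorem}[Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey]\label{thm:main}\
\begin{enumerate}
\item Every $Z$-computable instance of $\PMTT^n$ has a $\Delta^{0,Z}_{2n-1}$ solution. In particular, $\PMTT^1$ is computably true.
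\item Each $\PMTT^n$ is provable in $\ACA_0$. Over $\RCA_0$, both $\PMTT^n$ and $\MTT^n$ are equivalent to $\ACA_0$ when $n\geq3$, and both $(\forall n)\PMTT^n$ and $(\forall n)\MTT^n$ are equivalent to $\ACA_0'$.
\item $\PMTT^2$ and $\PMTT^3_{<\infty,2}$ admit cone avoidance, so neither implies $\ACA_0$ over $\RCA_0$.
\item $\PMTT^1$ and $\PMTT^2_{<\infty,2}$ admit strong cone avoidance.
\end{enumerate}
\end{theorem}

In~\cite{ACDMP}, the upper bounds come from a fusion argument. Items (3) and (4) take three further forcing constructions: one for the Halpern--L\"auchli theorem, one to make a coloring stable, and one to make a coloring of height~2 depend only on levels. The second of these rests on a separate finitary version of Milliken's theorem.

We replace the three constructions by one, and do not use stability. We prove by induction on $n$ that a \emph{computable} coloring of height $n$ depends only on levels on some cone avoiding subtree. Items (3) and (4) then follow from the corresponding facts about colorings of integers, once an arbitrary coloring is written as a limit. The finite lemma behind the forcing also gives the upper bounds directly, by compactness.

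Nothing in the argument depends on the height, and so it proves more. Solutions can be taken $\Delta^{0,Z}_{n+1}$ (Theorem~\ref{thm:arith}), and the reduction to levels admits strong cone avoidance for every height (Theorem~\ref{thm:sca}). This answers the three questions in \cite[Sections 8.1 and 8.2]{ACDMP}; we know of no earlier answers.

\subsection{Earlier work}

The only result about trees that we assume is the classical theorem of Halpern and L\"auchli. We also quote the usual basis theorems and known results on Ramsey's theorem. Among the latter is Seetapun's theorem, which~\cite{ACDMP} recovers along the way.

Several ideas come from~\cite{ACDMP}, although no lemma of that work is assumed. These are the notion of level-homogeneity, the proof of Theorem~\ref{thm:hlcomp} (after Todorcevic~\cite{Tod}), the downward induction in Lemma~\ref{lem:down} (compare their Theorem~4.13), and the use of an auxiliary tree of failed conditions in Lemma~\ref{lem:free} (compare their Section~3.4).

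Our blocks are tree analogues of Towsner's half-matches and full-matches~\cite{Tow}, in the form used by Liu and Patey~\cite{LP}. Their paper is the closest later work. It proves related results for variable words, reaching cone avoidance through three successive preservation theorems. Quantifying over all colorings to keep a forcing question $\Sigma^0_1$ goes back to~\cite{SS,CJS,DJ}. Diagonalizing against enumerations follows Wang~\cite{Wang2}, and the induction with the low basis theorem follows Jockusch~\cite{Joc}.

\subsection{Plan of the paper}

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:hl} treats height~1. In Section~\ref{sec:mtt} we prove the finite lemma, then items (1) and (2), and then items (3) and (4). Section~\ref{sec:open} lists two questions.

\section{Definitions}\label{sec:def}

\subsection{Computability and Ramsey's theorem}

For background, see~\cite{Hir,Sim}. A problem admits \emph{cone avoidance} if, whenever $C\nTred Z$, each $Z$-computable instance has a solution $G$ with $C\nTred Z\oplus G$. It admits \emph{strong cone avoidance} if this holds for arbitrary colorings. As in the proofs in~\cite{ACDMP}, the underlying trees remain $Z$-computable.

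Suppose that finitely many problems admit cone avoidance and $C\nTred Z$. By adjoining solutions one at a time, we obtain a Turing ideal that contains $Z$, omits $C$, and contains a solution to each of its instances of these problems. Taking $Z=\emptyset$ and $C=\emptyset'$ shows that such problems do not imply $\ACA_0$.

All our $\Pi^{0,Z}_1$ classes are $Z$-computably bounded. By the basis theorems of Jockusch and Soare~\cite{JS}, a non-empty such class has a member $G$ with $(Z\oplus G)'\Tred Z'$. If $C\nTred Z$, it also has a member $G$ with $C\nTred Z\oplus G$.

The statement $\RT^n_{<\infty,\ell}$ says that every finite coloring of $[\NN]^n$ takes at most $\ell$ values on $[L]^n$ for some infinite $L$. Let $d_0,d_1,d_2,\ldots$ be the Catalan numbers $1,1,2,5,\ldots$.

\begin{theorem}[Cholak and Patey~\cite{CP}]\label{thm:rt}
$\RT^n_{<\infty,\ell}$ admits cone avoidance if and only if $\ell\geq d_{n-1}$, and strong cone avoidance if and only if $\ell\geq d_n$.
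\end{theorem}

This extends results of Seetapun~\cite{SS}, Dzhafarov and Jockusch~\cite{DJ}, and Wang~\cite{Wang}. Theorem~\ref{thm:main} needs only the positive cases with $\ell\leq2$.

\subsection{Forests and strong subtrees}

We regard a tuple of finitely branching trees without leaves as one object, their disjoint union. So a \emph{forest} $X$ consists of disjoint finite non-empty \emph{levels} $X(0),X(1),\ldots$, with a parent map from each $X(i+1)$ onto $X(i)$. It is $Z$-computable if $Z$ computes this sequence of finite objects.

A \emph{slice} is a non-empty subset of a level. For a slice $A$, let $A^+$ be the set of its children. For a set of nodes $U$, let $U[A]$ be the set of nodes of $U$ at or above a node of $A$. Then $X[A]$ is a forest. We write $X_{\geq a}$ for $X[X(a)]$, and keep the level numbers of $X$ when locating its slices. A slice $B$ \emph{lifts} $A$ if it consists of exactly one node at or above each node of~$A$.

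\begin{definition}
A \emph{strong subtree} of $X$ of height $\alpha\leq\omega$ is a sequence of slices $E=(E(i))_{i<\alpha}$ such that $E(0)$ lifts $X(0)$ and each $E(i+1)$ lifts $E(i)^+$. The set of these is $\Sc_\alpha(X)$. We write $Y\leq X$ for $Y\in\Sc_\omega(X)$.
\end{definition}

From now on \emph{subtree} means strong subtree, and a subtree is identified with its set of nodes. Its \emph{level set} is the set of levels of $X$ that it meets. Its first $m$ slices form $E\uh m$, and its last slice, if any, is its \emph{top}. Subtrees of height~1 are called \emph{transversals}. Given a coloring of transversals, a slice is \emph{monochromatic} if all the transversals it contains have the same color.

The following facts are immediate. The subtrees in (F2) and (F3) can be found effectively, by always choosing least descendants.
\begin{itemize}
\item[(F1)] If $Y\leq X$, then $Y$ is a forest, and its subtrees are the subtrees of $X$ contained in $Y$.
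\item[(F2)] A finite subtree, possibly empty, can be continued along any set of higher levels.
\item[(F3)] If $A\subseteq X(a)$, then each subtree of $X[A]$ equals $U[A]$ for a subtree $U$ of $X_{\geq a}$ with the same level set.
\end{itemize}

Let $\Qc_a$ be the finite set of subtrees of $X$ whose top lies in $X(a)$. Suppose $Q\in\Qc_a$ has top $A$, and $U$ is a non-empty subtree of $X_{\geq a}$. Replacing the top of $Q$ by $U[A]$ gives a subtree of $X$, which we denote by $Q*U$. Conversely:
\begin{itemize}
\item[(F4)] Let $E$ be a subtree of $X$ whose part on levels $\geq a$ is non-empty and contained in $Y\leq X_{\geq a}$. Then $E=Q*U$ for a subtree $U$ of $Y$. Here $Q$ is the part of $E$ below level $a$, followed by the ancestors in $X(a)$ of the rest of $E$.
\end{itemize}
To get $U$, apply (F3) at the first level of $Y$.

\begin{definition}
Let $f$ be a finite coloring of the finite subtrees of $X$. The \emph{type over $a$} of a non-empty finite subtree $U$ of $X_{\geq a}$ is the function $Q\mapsto f(Q*U)$ on $\Qc_a$.
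\end{definition}

If $f$ has $k$ colors, there are at most $k^{|\Qc_a|}$ types over $a$. A coloring defined on only some finite subtrees is extended by the value $0$.

\subsection{The statements}

$\PMTT^n_{<\infty,\ell}$ says that for every forest $X$ and every finite coloring $f$ of $\Sc_n(X)$, there is $Y\leq X$ such that $f$ takes at most $\ell$ values on $\Sc_n(Y)$. The case $\ell=1$ is $\PMTT^n$, and $\MTT^n$ further requires $|X(0)|=1$. When every level is a singleton, these are the corresponding forms of Ramsey's theorem.

A finite or infinite subtree is \emph{level-homogeneous} for $f\colon\Sc_n(X)\to k$ if the color of a member of $\Sc_n(X)$ contained in it depends only on its level set. Let $\LH^n$ be the problem of finding a level-homogeneous $Y\leq X$.

\begin{remark}
In~\cite{ACDMP}, trees are computably bounded meet-closed sets of strings, and the effective arguments treat their levels as computable finite sets. We have made this convention explicit because it is needed. Give each node $\sigma$ of level $j$ the child $\sigma0$, and also the child $\sigma(x+1)0^s$ for each $x\leq j$ that enters $\emptyset'$ at stage $s$. This set of strings is computable and computably bounded. On two copies of it, color $(\sigma,\tau)$ according to whether $|\sigma|\leq|\tau|$. In one component of any solution, each node of level $j+1$ is longer than the settling time of $\emptyset'\uh(j+1)$. So every solution computes~$\emptyset'$.
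\end{remark}

\section{The Halpern--L\"auchli theorem}\label{sec:hl}

We use the classical theorem in its finite form.

\begin{theorem}[Halpern and L\"auchli~\cite{HL}]\label{thm:hl}
For every forest $X$ and every $k$, there is a level $b$ with the following property. For each $k$-coloring of the transversals in $X(b)$, there is $(A,B)\in\Sc_2(X)$ such that $B\subseteq X(b)$ and $B$ is monochromatic.
\end{theorem}

This also follows from the familiar infinite form \cite[Chapter 3]{Tod}, since counterexamples on all the levels would combine into one coloring. The property is decidable, so $b$ can be computed from $X$ and $k$. The proof in~\cite{HL} uses only induction on arithmetical statements and K\"onig's lemma, so it is available in $\ACA_0$. The formalization in~\cite{ACDMP} relies on the same theorem.

\begin{theorem}\label{thm:hlcomp}
$\PMTT^1$ is computably true.
\end{theorem}

\begin{proof}
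Fix a finite coloring of $\Sc_1(X)$. For a transversal $A$, a color $i$, and a level $m$ above $A$, say that $(A,i)$ \emph{fails at $m$} if $X(m)[A]$ has no lift that is monochromatic with color $i$. It then fails at all larger levels.

Suppose every pair fails somewhere. Choose $0=m_0<m_1<\cdots$ so that all pairs with $A\subseteq X(m_s)$ fail at $m_{s+1}$. The forest with levels $X(m_0),X(m_1),\ldots$ then contradicts Theorem~\ref{thm:hl}.

So some $(A,i)$ never fails. Every slice of $X[A]$ then has a lift that is monochromatic with color $i$, and we can find one by search. Let $Y(0)$ be such a lift of $A$, and $Y(j+1)$ such a lift of $Y(j)^+$. Then $Y$ is a solution.
\end{proof}

\section{Milliken's tree theorem}\label{sec:mtt}

\subsection{A finite lemma}

Let $f$ be a finite coloring of the finite subtrees of a forest $X$, and let $\Lambda$ be a set of levels. We will take $\Lambda=\NN$ for the upper bounds, and a singleton for cone avoidance.

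\begin{definition}
An interval $[a,b)$ is a \emph{block} for $(f,\Lambda)$ if the following holds for every lift $B$ of $X(b)$ on a level in $\Lambda$. There is $(A,A')\in\Sc_2(X_{\geq a})$, with $A$ below level $b$ and $A'\subseteq B$, such that all lifts of $X(a)$ that are contained in $A$ or $A'$ and lie on a level in $\Lambda$ have the same type over~$a$.
\end{definition}

\begin{lemma}\label{lem:blocks}\
\begin{enumerate}
\item From $X$, $a$, and $k$ one can compute $b>a$ such that $[a,b)$ is a block for $(f,\{N\})$ whenever $f$ has $k$ colors and $N\geq b$.
\item For all $f$ and $a$, there is $b>a$ such that $[a,b)$ is a block for $(f,\NN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b$ be given by Theorem~\ref{thm:hl} for $X_{\geq a}$ and $k^{|\Qc_a|}$ colors. Given $B$, color each lift $P\subseteq X(b)$ of $X(a)$ by the type of $B[P]$. We obtain $(A,A'')$ with $A''\subseteq X(b)$ monochromatic. Since $A$ is not on level $N$, the pair $(A,B[A''])$ is as required.

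(2) Suppose that each $b>a$ has a counterexample $B_b$. Define $Y\leq X_{\geq a}$ by $Y(0)=X(a)$ and $Y(i+1)=B_b[Y(i)^+]$, where $b$ is the level of $Y(i)^+$. Color the transversals of $Y$ by their types over $a$, and let $(A,A')$ be the first two slices of a solution given by Theorem~\ref{thm:hlcomp}. For some $i$ and the corresponding $b$, we have $A'\subseteq Y(i+1)\subseteq B_b$, and $A$ lies below level $b$. So $B_b$ was not a counterexample.
\end{proof}

A \emph{one-step extension} of a finite subtree $D$ is a subtree obtained by adding one slice on top of~$D$.

\begin{lemma}\label{lem:down}
Let $[a_0,a_1),\ldots,[a_{m-1},a_m)$ be blocks for $(f,\Lambda)$, and let $B$ be a lift of $X(a_m)$ on a level in $\Lambda$. There is $J\in\Sc_{m+1}(X_{\geq a_0})$ such that:
\begin{enumerate}
\item $J(j)$ lies on a level in $[a_j,a_{j+1})$ for each $j<m$, and $J(m)\subseteq B$;
\item for each non-empty subtree $D$ of $X$ contained in $J$, the coloring $f$ is constant on the one-step extensions of $D$ that lie in $J$ and end on a level in $\Lambda$.
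\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$, take $J=(B)$. Assume the lemma for $m$, put $a=a_m$, and let $B$ lift $X(a_{m+1})$. The block $[a,a_{m+1})$ provides $(A,A')$. Choose a lift $B'\subseteq A'$ of $X(a)$, and apply the induction hypothesis to $B'$ to get $J'$. The top of $J'$ is $B'[P]$ for some $P\subseteq X(a)$. Set
\[
J=(J'\uh m)\cup A[P]\cup A'[P].
\]
This is a subtree of $X_{\geq a_0}$ satisfying (1).

If $D$ meets $A[P]$ or $A'[P]$, it has at most one one-step extension in $J$. Otherwise $D\subseteq J'\uh m$. Consider a one-step extension of $D$ in $J$ that ends on a level in $\Lambda$. Either it lies in $J'$, or it equals $Q*B''$, where $Q\in\Qc_a$ has its top in $P$ and $B''$ is a lift of $X(a)$ contained in $A$ or $A'$. In the second case $B''$ has the same type as $B'$. So the extension has the same color as $Q*B'$, which is a one-step extension of $D$ in $J'$ ending on a level in $\Lambda$. Thus (2) for $J$ follows from (2) for $J'$.
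\end{proof}

\subsection{Arithmetical solutions and $\ACA_0$}

Call $S\leq X$ \emph{prehomogeneous} for a coloring $f$ of $\Sc_{n+1}(X)$ if $f(E)$ depends only on $E\uh n$ for $E\in\Sc_{n+1}(S)$.

\begin{theorem}\label{thm:arith}
Let $n\geq1$. Every $Z$-computable instance of $\PMTT^{n+1}$ has a non-empty $\Pi^{0,Z'}_1$ class of prehomogeneous subtrees. Every $Z$-computable instance of $\PMTT^n$ has a $\Delta^{0,Z}_{n+1}$ solution.
\end{theorem}

\begin{proof}
Let $(X,f)$ be a $Z$-computable instance of $\PMTT^{n+1}$. Being a block for $(f,\NN)$ is a $\Pi^{0,Z}_1$ property. By Lemma~\ref{lem:blocks}(2), $Z'$ computes $0=a_0<a_1<\cdots$ such that each $[a_j,a_{j+1})$ is a block. The prehomogeneous $S\leq X$ with each $S(j)$ on a level in $[a_j,a_{j+1})$ form a $\Pi^{0,Z'}_1$ class. It is non-empty by Lemma~\ref{lem:down} and compactness.

The second assertion holds for $n=1$ by Theorem~\ref{thm:hlcomp}. Assume it for $n$. By the low basis theorem, the class above has a member $S$ with $(Z\oplus S)'\Tred Z''$. Give each $D\in\Sc_n(S)$ the common color of its one-step extensions in $S$. This is a $(Z\oplus S)$-computable instance of $\PMTT^n$. It has a solution computable from $(Z\oplus S)^{(n)}\Tred Z^{(n+1)}$, and that solution also solves~$f$.
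\end{proof}

In particular, every PA degree over $Z'$ computes a prehomogeneous subtree. The bound $\Delta^0_{n+1}$ cannot be lowered to $\Sigma^0_n$ for $n\geq2$, even for Ramsey's theorem~\cite{Joc}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Item (1) follows from Theorems~\ref{thm:hlcomp} and~\ref{thm:arith}, as $n+1\leq2n-1$ for $n\geq2$.

The proofs of Theorem~\ref{thm:hlcomp} and of the existence of prehomogeneous subtrees use only Theorem~\ref{thm:hl}, arithmetical comprehension and induction, and K\"onig's lemma. So $\ACA_0$ proves each $\PMTT^n$. The leftmost member of the class above is uniformly $Z''$-computable. Hence the whole sequence of $n-1$ reductions from height $n$ to height~1 is computable from $Z^{(2n)}$, and it is verified by arithmetical induction. Since $\ACA_0'$ asserts that all finite iterates of the jump exist, it proves $(\forall n)\PMTT^n$.

Conversely, $\MTT^n$ includes Ramsey's theorem for $n$-tuples. This implies $\ACA_0$ for $n\geq3$ \cite[Section III.7]{Sim}, and implies $\ACA_0'$ when asserted for all $n$ \cite[Theorem 6.27]{Hir}.
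\end{proof}

\subsection{Cone avoidance of $\LH^n$}

\begin{theorem}\label{thm:ca}
For every $n\geq1$, $\LH^n$ admits cone avoidance.
\end{theorem}

We first record how level-homogeneity is used.

\begin{lemma}\label{lem:transfer}
If $\LH^n$ and $\RT^n_{<\infty,\ell}$ admit cone avoidance, then so does the problem of finding an infinite level-homogeneous subtree with at most $\ell$ colors. The same holds for strong cone avoidance.
\end{lemma}

\begin{proof}
Take a level-homogeneous $Y$ with $C\nTred Z\oplus Y$. The coloring $f$ induces an $(f\oplus Y)$-computable coloring of the $n$-element sets of levels of $Y$. Take an infinite set $L$ of levels with at most $\ell$ colors and $C\nTred Z\oplus Y\oplus L$. By (F2), $Y\oplus L$ computes a subtree of $Y$ with level set $L$.
\end{proof}

Theorem~\ref{thm:ca} holds for $n=1$ by Theorem~\ref{thm:hlcomp}. For the rest of this subsection, assume it for $n$. Fix $C\nTred Z$, a $Z$-computable forest $T$, and a $Z$-computable $f\colon\Sc_{n+1}(T)\to k$. Replacing $C$ by $C\oplus\overline{C}$, we may assume that $C$ is c.e.\ in a set only if it is computable from that set.

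Fix $\ell$ such that $\RT^n_{<\infty,\ell}$ admits cone avoidance. By the cone avoidance basis theorem and Lemma~\ref{lem:transfer}, there is a Turing ideal $\Mc$ with $Z\in\Mc$ and $C\notin\Mc$ such that:
\begin{itemize}
\item[(M1)] every non-empty $\Pi^0_1$ class relative to a member of $\Mc$ has a member in $\Mc$;
\item[(M2)] every instance of $\LH^n$ in $\Mc$ has a solution in $\Mc$ with at most $\ell$ colors.
\end{itemize}

The point of the next lemma is that the number of values of $\chi$ does not depend on $a$.

\begin{lemma}\label{lem:flat}
Suppose that $\Mc$ contains a forest $X$, a subtree $S\leq X_{\geq a}$, and an $r$-coloring $g$ of the finite subtrees of $X$. There are $Y\leq S$ in $\Mc$ and $\chi\colon\Qc_a\to r^{n\ell}$ with the following property. For $Q\in\Qc_a$ and a non-empty subtree $U$ of $Y$ of height at most $n$, the color $g(Q*U)$ depends only on $\chi(Q)$ and the level set of $U$.
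\end{lemma}

\begin{proof}
Color each $U\in\Sc_n(S)$ by the sequence of types over $a$, with respect to $g$, of $U\uh1,\ldots,U\uh n$. Let $Y$ be given by (M2). By (F2), the type of a non-empty subtree of $Y$ of height at most $n$ depends only on its level set, and these types can be listed as $t_1,\ldots,t_{n\ell}$. Put $\chi(Q)=(t_1(Q),\ldots,t_{n\ell}(Q))$. If $U$ has type $t_i$, then $g(Q*U)$ is the $i$th entry of $\chi(Q)$.
\end{proof}

\begin{definition}
A \emph{condition} is a pair $(F,Y)$ obtained by cutting an infinite subtree of $T$ that belongs to $\Mc$ into a finite initial segment $F$, the \emph{stem}, and the remaining forest $Y$. We require that the color of each $E\in\Sc_{n+1}(F\cup Y)$ with $E(0)\subseteq F$ depend only on its level set. A condition $(F',Y')$ \emph{extends} $(F,Y)$ if $F$ is an initial segment of $F'$ and $F'\cup Y'\subseteq F\cup Y$.
\end{definition}

Every stem is level-homogeneous, and $(\emptyset,X)$ is a condition for each $X\leq T$ in $\Mc$.

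An \emph{operator} is a $Z$-c.e.\ set $W$ of pairs $(F,x)$, where $F$ is a finite subtree of $T$ and $x\in\NN$. Let $W^E$ be the set of $x$ such that $(F,x)\in W$ for some initial segment $F$ of $E$. For $G\leq T$, every set c.e.\ in $Z\oplus G$ has the form $W^G$. So we want to arrange $W^G\neq C$ for all $W$. The next definition describes the only obstacle.

\begin{definition}
A condition $(F,Y)$ is \emph{stuck} if there is an operator $W$ such that:
\begin{itemize}
\item[(S1)] $W^{F'}\subseteq C$ for every extension $(F',Y')$ of $(F,Y)$;
\item[(S2)] for every $Y'\leq Y$ in $\Mc$ and every $x\in C$, there is a finite subtree $H$ of $Y'$, possibly empty, such that $F\cup H$ is level-homogeneous for $f$ and $x\in W^{F\cup H}$.
\end{itemize}
For $X\leq T$ in $\Mc$, a slice $B$ of $X$ is \emph{bad in $X$} if $(F,X[B])$ is a stuck condition for some $F$.
\end{definition}

If $(F,Y)$ is stuck, then so is $(F,Y')$ for every $Y'\leq Y$ in $\Mc$. Hence badness \emph{persists}: if $B$ is bad in $X$, and $X'\leq X$ is in $\Mc$, then every lift of $B$ contained in $X'$ is bad in $X'$.

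We will show that a fixed number of colors suffices to split all the bad slices on any level. By the Halpern--L\"auchli theorem, bad slices then cannot occur everywhere. Put $K=k^{n\ell}$.

\begin{lemma}\label{lem:key}
For every $X\leq T$ in $\Mc$ and every $a$, there is a $K^{n\ell}$-coloring of the transversals in $X(a)$ for which no bad subset of $X(a)$ is monochromatic.
\end{lemma}

\begin{proof}
For each of the finitely many bad $B\subseteq X(a)$, fix a stem $F_B$ and an operator $W_B$ witnessing this. Iterating Lemma~\ref{lem:blocks}(1) with $K$ colors gives an $X$-computable sequence $a=a_0<a_1<\cdots$.

A \emph{guess} is a pair $(S,g)$, where $S\leq X_{\geq a}$ has each $S(j)$ on a level in $[a_j,a_{j+1})$, and $g$ is a $K$-coloring of the finite subtrees of $X$. The guesses form a $\Pi^{0,X}_1$ class. A guess \emph{yields} $x$ if there are a bad $B\subseteq X(a)$ and a finite subtree $H$ of $S[B]$ such that:
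\begin{itemize}
\item[(a)] $F_B\cup H$ is level-homogeneous for $f$, and $x\in W_B^{F_B\cup H}$;
\item[(b)] on the non-empty subtrees of $X$ of height at most $n$ contained in $H$, the value of $g$ depends only on the level set.
\end{itemize}
This is a $\Sigma^{0,X\oplus Z}_1$ property of $x$ and the guess. By compactness, the set $V$ of numbers yielded by every guess is c.e.\ in $X\oplus Z$.

\medskip\noindent\textbf{Claim.} $V\subseteq C$.

\smallskip
Let $x\in V$. By compactness, there is $m$ such that every guess $(S,g)$ yields $x$ through some $H\subseteq S\uh m$. Apply Lemma~\ref{lem:flat} to $f$ and $X_{\geq a_m}$, obtaining $Y\leq X_{\geq a_m}$ in $\Mc$ and $\chi\colon\Qc_{a_m}\to K$. Then apply Lemma~\ref{lem:down} to the coloring $\chi$, with $\Lambda=\{a_m\}$ and the lift $X(a_m)$, obtaining $J$. For each non-empty subtree $D$ of $X$ contained in $J\uh m$, the coloring $\chi$ takes a single value on the one-step extensions of $D$ with top in $J(m)$. Call this value $g(D)$. Let $g$ be $0$ elsewhere, and continue $J$ to an $S$ such that $(S,g)$ is a guess.

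This guess yields $x$ through some $B$ and some $H\subseteq J\uh m$. By (S1), it suffices to show that $F_B\cup H$ is the stem of an extension of $(F_B,X[B])$. This is clear if $H$ is empty. Otherwise, let $A\subseteq J(m)$ lift the set of children in $X$ of the top of $H$. Then $H\cup Y[A]\leq X[B]$. We check that $(F_B\cup H,Y[A])$ is a condition.

Let $E,E'\in\Sc_{n+1}(F_B\cup H\cup Y[A])$ have the same level set and begin in $F_B\cup H$. If they begin in $F_B$, they have the same color because $(F_B,X[B])$ is a condition. If they lie in $H$, they have the same color by (a). Otherwise, (F4) gives $E=Q*U$ and $E'=Q'*U'$, where $U$ and $U'$ are subtrees of $Y$ of height at most $n$ with the same level set. Here $Q$ and $Q'$ are one-step extensions, with tops in $J(m)$, of $D=E\cap H$ and $D'=E'\cap H$. By (b),
\[
\chi(Q)=g(D)=g(D')=\chi(Q').
\]
So $f(E)=f(E')$ by the choice of $Y$ and $\chi$. This proves the claim.

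\medskip
Since $C$ is not c.e.\ in $X\oplus Z$, there is $x\in C\setminus V$. By (M1), some guess $(S,g)\in\Mc$ does not yield $x$. Apply Lemma~\ref{lem:flat} to this $g$ and $S$, obtaining $\hat Y\leq S$ in $\Mc$ and $\hat\chi\colon\Qc_a\to K^{n\ell}$. The transversals in $X(a)$ belong to $\Qc_a$, and we color them by $\hat\chi$.

Suppose that a bad $B\subseteq X(a)$ is monochromatic. Applying (S2) to $\hat Y[B]\leq X[B]$ gives a finite subtree $H$ of $\hat Y[B]$ satisfying (a). By (F4), each non-empty subtree of $X$ contained in $H$ is $Q*U$ for a transversal $Q\subseteq B$ and a subtree $U$ of $\hat Y$. All these $Q$ have the same color under $\hat\chi$, so (b) holds as well. Thus $(S,g)$ yields $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:free}
Some condition has no stuck extension.
\end{lemma}

\begin{proof}
Suppose not. Let $X\leq T$ be in $\Mc$, let $b$ be a level of $X$, and let $A$ be a transversal of $X$. We can create a bad slice above $A$ without changing $X$ through level $b$, as follows. Take a stuck extension $(F,Y)$ of $(\emptyset,X[A])$. Passing to a subtree of $Y$, we may assume that $B=Y(0)$ lies on a level $b'>b$ of $X$. By (F3), $Y=U[B]$ for some $U\leq X_{\geq b'}$ in $\Mc$ with $U(0)=X(b')$. Then $B$ is bad in $(X\uh b')\cup U$.

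Start with $X_0=T$ and $b_0=0$. Given $X_s$ and $b_s$, perform this step for each transversal $A\subseteq X_s(b_s)$ in turn, beginning with $b=b_s$ and replacing $b$ by $b'$ after each step. We obtain $X_{s+1}\leq X_s$ in $\Mc$, which agrees with $X_s$ through level $b_s$. Let $b_{s+1}$ be the final value of $b$. By persistence, above each of these transversals $A$ lies a slice $B_A\subseteq X_{s+1}(b_{s+1})$ that is bad in $X_{s+1}$.

Let $R$ be the forest with levels $R(s)=X_s(b_s)$. Let $s$ be the level given by Theorem~\ref{thm:hl} for $R$ and $K^{n\ell}$ colors. Color the transversals in $R(s)$ by Lemma~\ref{lem:key}, applied to $X_s$ and $b_s$. There is $(A,B)\in\Sc_2(R)$ with $B\subseteq R(s)$ monochromatic. The children of $A$ in $R$ include $B_A$, so $B[B_A]$ lifts $B_A$. This slice is monochromatic, and it is bad in $X_s$ by persistence. This contradicts the choice of the coloring.
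\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ca}]
Fix a condition $p$ as in Lemma~\ref{lem:free}, and let $(F,Y)$ be any extension of $p$.

First, the stem can be lengthened. Let $W$ enumerate all of $\NN$ on subtrees taller than $F$, and nothing on the others. For $Y'\leq Y$, the subtree $F\cup Y'(0)$ is level-homogeneous, since its subtrees of height $n+1\geq2$ begin in $F$. So (S2) holds. Hence (S1) fails, which means that some extension has a longer stem.

Next, let $W$ be any operator. If (S1) fails, pass to an extension $(F',Y')$ with $W^{F'}\not\subseteq C$. If (S2) fails, with witnesses $Y'$ and $x\in C$, pass to $(F',Y')$ with $F'=F$. In both cases, $W^G\neq C$ for every level-homogeneous $G\leq F'\cup Y'$ that begins with $F'$.

Starting from $p$, alternate these two steps, treating every operator. The union $G$ of the stems is an infinite level-homogeneous subtree of $T$, and $C$ is not c.e.\ in $Z\oplus G$. Thus $\LH^{n+1}$ admits cone avoidance, which completes the induction.
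\end{proof}

\subsection{Strong cone avoidance and more colors}

An arbitrary coloring costs only one more unit of height.

\begin{theorem}\label{thm:sca}
For every $n\geq1$, $\LH^n$ admits strong cone avoidance.
\end{theorem}

\begin{proof}
Let $C\nTred Z$, let $T$ be a $Z$-computable forest, and let $f\colon\Sc_n(T)\to k$ be arbitrary. There is $h\colon\Sc_n(T)\times\NN\to k$ such that $\lim_s h(D,s)=f(D)$ for all $D$, and $C\nTred Z\oplus h$.

To see this, use the following standard finite extension argument (compare \cite[Section 5.5]{ACDMP}). At each stage we have a finite part of $h$, and for finitely many $D$ we have promised that all further values $h(D,s)$ will equal $f(D)$. The finite extensions that keep these promises form a $Z$-computable set. Given a functional $\Phi$, there is $x$ such that either one of these extensions makes $\Phi^{Z\oplus h}(x)$ converge to a value other than $C(x)$, or none makes it converge. Otherwise a search through them would compute $C$ from $Z$. In the first case, take that extension. Then define $h$ at the next undefined argument, keeping the promises, and make the promise for one more $D$.

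Now color $E\in\Sc_{n+1}(T)$ by $h(E\uh n,s)$, where $s$ is the level of the top of $E$. By Theorem~\ref{thm:ca}, this coloring has a level-homogeneous $G\leq T$ with $C\nTred Z\oplus h\oplus G$. If $D,D'\in\Sc_n(G)$ have the same level set, then $h(D,s)=h(D',s)$ for every higher $s$ in the level set of $G$. Taking limits gives $f(D)=f(D')$.
\end{proof}

\begin{corollary}\label{cor:catalan}
$\PMTT^n_{<\infty,\ell}$ admits cone avoidance if and only if $\ell\geq d_{n-1}$, and strong cone avoidance if and only if $\ell\geq d_n$.
\end{corollary}

\begin{proof}
The positive assertions follow from Theorems~\ref{thm:rt} and~\ref{thm:sca} and Lemma~\ref{lem:transfer}. The negative ones hold because $\RT^n_{<\infty,\ell}$ is a special case of $\PMTT^n_{<\infty,\ell}$.
\end{proof}

Since $d_1=1$ and $d_2=2$, this gives items (3) and (4), and completes the proof of Theorem~\ref{thm:main}.

\section{Open questions}\label{sec:open}

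Computable instances of Ramsey's theorem for $n$-tuples have $\Pi^0_n$ solutions~\cite{Joc}, which is slightly more than Theorem~\ref{thm:arith} gives for trees.

\begin{question}
For $n\geq2$, does every computable instance of $\PMTT^n$ have a solution whose set of nodes is $\Pi^0_n$?
\end{question}

Milliken's theorem splits into Ramsey's theorem and $\LH^n$, and the latter is trivial on forests whose levels are singletons.

\begin{question}
Is there an $n$ such that $\LH^n$ implies Ramsey's theorem for pairs over $\RCA_0$?
\end{question}

\end{document}
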